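# Faster than Algebraic Weak Chaos in Random Ecological Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth of disturbances is studied in the random ecological network of Sasa and Chawanya, for which an algebraic law was proposed on numerical grounds. It is proved that, for $N$ species and all times up to a fixed power of $N$, an infinitesimal disturbance grows instead as $\exp[\gamma(t)(\log t)^2]$, with $\gamma(t)$ between two positive constants. Asymptotically $\gamma(t)$ is at least an explicit number $\gamma_*\simeq0.746$. Equality holds exactly when the mean square of the averaged growth rates settles at the value predicted by mean field theory. The slowing down of the dynamics is proved over the same range of times, and a disturbance of size $\epsilon$ is shown to become macroscopic when $\log t$ is of order $\sqrt{\log(1/\epsilon)}$. No stationarity is assumed.

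&nbsp;

Random interactions tend to destabilize a large community [1], which may then keep changing in a constant environment, as in the Red Queen picture [2]. Sasa and Chawanya [3] examined how predictable such change is. In their model the populations jump between near extinction and near saturation, and the jumps appear steady in the time $\tau=\log t$. They reduced the model to a piecewise linear equation in $\tau$ and found numerically that it has a positive Lyapunov exponent $\mu$. They concluded that disturbances grow as $t^\mu$.

The most complete account of this model is due to Arnoulx de Pirey and Bunin [4]. They took $N\to\infty$, assumed that the dynamical mean field equation becomes stationary in $\tau$, and obtained correlation functions that agree with simulations. Similar aging occurs in Lotka–Volterra communities [5,6]. As far as we know, the growth of disturbances in the model has not been determined since [3]. There is reason to doubt the algebraic law. In the time $\tau$ the model is a random neural network of gain $e^\tau$, and the mean field Lyapunov exponent of such networks increases logarithmically with the gain [7,8].

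The purpose of this paper is to find the growth law and to prove it for finite $N$. The proof cannot rest on closeness to one mean field solution, because small errors may grow faster than any power of $t$. We show instead that the actual orbit satisfies the mean field equation approximately, and we then use only arguments that tolerate the error.

The model is
$$\dot x_i=x_i(1-x_i)\lambda_i,\qquad \lambda=gx, \tag{1}$$
where $g_{ii}=0$ and the other $g_{ij}$ are independent centered Gaussians of variance $1/N$. As in [3], we put $x_i=f(y_i)$ with $f(y)=1/(1+e^{-y})$, so that $\dot y=gf(y)$. The vectors $y(0)$ and $\zeta$ are standard Gaussian, independent of each other and of $g$. A second orbit starts from $y(0)+\epsilon\zeta$, and its differences from the first are written
$$\delta y=\epsilon z,\qquad \delta x=\epsilon\xi,\qquad \dot z=g\xi. \tag{2}$$
For $\epsilon=0$, $z$ and $\xi$ are the derivatives with respect to $\epsilon$.

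We use the inner product $\langle u,v\rangle=N^{-1}\sum_iu_iv_i$ and its norm $\|\cdot\|$. The Euclidean norm is $|\cdot|$. The vector $h=y/t$ is, up to $y(0)/t$, the time average of $\lambda$. Define
$$S=\sqrt{\|h\|^2\|\lambda\|^2-\langle h,\lambda\rangle^2},\qquad D=\|z\|,\qquad b=1+\epsilon D,\qquad \Lambda=\log(t/b). \tag{3}$$
We also need the functions
$$J(v)=\frac1{2\pi v}\int_0^v\arccos(1-s)\,ds,\qquad M(q)=\max_{0<v\le1}\Big[J(v)-\frac{qv}2\Big]. \tag{4}$$
The function $q+M(q)$ is strictly increasing. Let $q_*$ be the point where it equals $1/2$, and set
$$S_*=\sqrt{q_*(1/2-q_*)},\qquad \gamma_*=\frac1{4\pi S_*}. \tag{5}$$
The equation for $q_*$ restates the two conditions that fix the stationary variance $\Delta_0$ in [4]. Thus $q_*\simeq0.476$ and $\gamma_*\simeq0.746$.

We first state the results. The letters $c,C$ denote positive absolute constants, which may change from line to line.

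**Theorem.** *There are positive absolute constants $\alpha,t_0,\epsilon_0,\Lambda_0,\delta_0$ such that, for each $\epsilon\in[0,\epsilon_0]$, the following hold with probability tending to one as $N\to\infty$. The convergence is uniform in $\epsilon$.*

*(i) For $t_0\le t\le N^\alpha$ we have $c\le S(t)\le C$, and for $t_0\le s\le t-t_0$,*
$$c\,\frac{t-s}t\le\|x(t)-x(s)\|^2\le C\,\frac{t-s}t. \tag{6}$$

*(ii) From $t_0$ until $t$ reaches $N^\alpha$ or $\Lambda$ falls to $\Lambda_0$,*
$$\frac{d\log D}{d\tau}=\frac{\Lambda+O(\log\Lambda)}{2\pi S}. \tag{7}$$

*(iii) For $\epsilon=0$ and $t_0\le t\le N^\alpha$,*
$$(\gamma_*-o(1))(\log t)^2\le\log\|\xi(t)\|\le C(\log t)^2, \tag{8}$$
*where $o(1)\to0$ as $t\to\infty$, uniformly in $N$. Along any sequence with $t\to\infty$, the ratio $\log\|\xi\|/\tau^2$ tends to $\gamma_*$ if and only if*
$$\frac1\tau\int_0^\tau(\|h\|^2-q_*)^2\,d\tau'\to0. \tag{9}$$

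*(iv) If $\epsilon\to0$ with $\log(1/\epsilon)\le c(\log N)^2$, the first time $t_\epsilon$ at which $\|\delta x\|=\delta_0$ satisfies*
$$c\sqrt{\log(1/\epsilon)}\le\log t_\epsilon\le(1+o(1))\sqrt{\log(1/\epsilon)/\gamma_*}. \tag{10}$$

The proof has four stages. We derive a Gaussian closure, show that the orbit cannot freeze or return to its past, compute the growth rate, and finally bound the time average of $1/S$.

&nbsp;

We begin with the closure. Put $T=\lfloor N^{1/100}\rfloor$, $\eta=N^{-1/5}$ and $d_t=1+D(t)$. For a given realization, let $(Y_t,Z_t)$ be the centered Gaussian process whose covariances are the inner products of the vectors $y(t),z(t)$. We write $\mathbb E$ for its expectation and define
$$X_t=f(Y_t),\qquad \Xi_t=\phi_\epsilon(Y_t,Z_t),\qquad \phi_m(u,v)=v\int_0^1f'(u+pmv)\,dp.$$
We claim that, with probability tending to one, for all $s,t\le T$,
$$\begin{aligned}
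\langle\lambda(t),\lambda(s)\rangle&=\mathbb EX_tX_s+O(\eta),\\
\langle\dot z(t),\lambda(s)\rangle&=\mathbb E\,\Xi_tX_s+O(\eta d_t),\\
\langle\dot z(t),\dot z(s)\rangle&=\mathbb E\,\Xi_t\Xi_s+O(\eta d_td_s).
\end{aligned} \tag{11}$$
The first line also holds with $x$ in place of $\lambda$. Moreover, $y(0)$ and $\zeta$ are orthonormal up to $O(\eta)$, and their inner products with $\lambda(t)$ and $\dot z(t)/d_t$ are $O(\eta)$. We use the standard fact that the operator norm of $g$ is at most 3 with probability tending to one.

To prove the claim we use Gaussian conditioning [9,10], in a nonasymptotic form close to those of [11,12]. Let $K=2T^7$. Suppose that Euclidean orthonormal vectors $\mathbf q_1,\dots,\mathbf q_K$ are chosen in turn, each as a function of $y(0)$, $\zeta$ and the earlier products $g\mathbf q_l$. Let $\Pi$ project on their span, and let $B$ have columns $\sqrt N g\mathbf q_k$.

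For each $i$, delete the $i$th coordinate of the $\mathbf q_k$ and apply the Gram–Schmidt procedure, taking any new orthogonal unit vector when a residual vanishes. Let $W_{ik}$ be the component of the $i$th row of $\sqrt Ng$ along the $k$th resulting vector. That vector is orthogonal to its predecessors, and it is determined by $y(0)$, $\zeta$ and the earlier columns of $W$. Hence the $W_{ik}$ are independent standard Gaussians, independent of $y(0)$ and $\zeta$.

The rows satisfy $B_i=L_iW_i$. Here $L_i$ is triangular with nonnegative diagonal, $L_iL_i^{\mathsf T}=1-v_iv_i^{\mathsf T}$, and $v_i$ lists the $i$th coordinates of the $\mathbf q_k$. The squared Frobenius norm of $L_i-1$ is at most
$$2\sum_k\big(1-(L_i)_{kk}\big)\le-2\log\det L_i=-\log(1-|v_i|^2).$$
Since $L_i$ is also a contraction, the squared operator norm of $L_i-1$ is at most $8|v_i|^2$. We have $\sum_i|v_i|^2=K$, and with probability tending to one all $|W_i|\le2\sqrt K$. For $u=\sqrt N\sum_k\mathbf c_k\mathbf q_k$ it follows that
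$$\max_i|(gu)_i|\le2\sqrt K\|u\|,\qquad \|gu-W\mathbf c\|\le6KN^{-1/2}\|u\|. \tag{12}$$

We choose the $\mathbf q_k$ by integrating both orbits up to time $T$ with the Taylor method of order $T^2$ and step $T^{-4}$. Each Taylor coefficient needs one multiplication by $g$, so there are $K$ multiplications. The $\mathbf q_k$ are obtained by orthonormalizing the vectors multiplied, with the same convention for vanishing residuals.

This computation is unchanged if $g$ is replaced by $g\Pi$. Now $|f|\le1$ in the strip $|\mathrm{Im}\,y|\le\pi/2$. By (12), a solution of $\dot y=g\Pi f(y)$ with real initial value is therefore analytic, and stays in the strip, in a disc of radius $1/(2\sqrt K)$. The step is less than half this radius. Cauchy's estimate shows that the computed curve obeys $\dot{\hat y}=g\hat x$, with $\hat x$ in the range of $\Pi$ and $\|\hat x-f(\hat y)\|\le C2^{-T^2}$. Gronwall's inequality gives $\|\hat x-x\|\le Ce^T2^{-T^2}$.

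Thus $x(t)$ and $\xi(t)$ lie within $e^{-T}$ of the range of $\Pi$ when $\epsilon\ge e^{-10T}$. For smaller $\epsilon$ we run the computation with $e^{-10T}$ in its place. The conclusion is the same, because Gronwall's inequality bounds the second $\epsilon$ derivative of the perturbed orbit by $C\sqrt Ne^{3T}$.

Adjoin $y(0)$ and $\zeta$ to $W$ as two more columns. Consider the following functions of a row $w$:
$$\mathbf c'\!\cdot w,\qquad f(\mathbf c\cdot w),\qquad \phi_m(\mathbf c\cdot w,\mathbf c'\!\cdot w),\qquad\text{with } |\mathbf c|,m\le CT,\ \ |\mathbf c'|\le2.$$
Each is bounded by $1+|\mathbf c'\cdot w|$. By Bernstein's inequality, the row average of a product of two of them is within $N^{-1/4}$ of its mean, except with probability $2e^{-c\sqrt N}$. The products are Lipschitz in the parameters with constant $C(1+|w|)^3$. A net of mesh $1/N$ has at most $e^{CK\log N}$ points, so the error is $O(N^{-1/4})$ for all parameters at once.

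The linear functions show that $\mathbf c\mapsto W\mathbf c$ preserves inner products up to $O(N^{-1/4})$ on unit vectors. With (12), this proves the assertions about $y(0)$ and $\zeta$. It also lets us replace $\lambda,\dot z$ by $x,\xi$ on the left of (11).

Next, $\xi_i/d_t=\phi_m(y_i,z_i/d_t)$ with $m=\epsilon d_t\le CT$, and
$$|\phi_m(u,v)-\phi_m(u',v')|\le|v-v'|+|v||u-u'|.$$
By (12), replacing $y$ and $z/d_t$ by vectors of the form $W\mathbf c$ and $W\mathbf c'$ costs $O(TK^{3/2}N^{-1/2})$. The row averages then become Gaussian means, with covariances within $O(T^2N^{-1/4})$ of those of $(Y,Z/d)$. The second derivatives of the integrands have means $O(T)$, so Gaussian interpolation bounds the remaining error by $O(T^3N^{-1/4})$. All these errors are $o(\eta)$, which proves the claim. The rest of the argument is deterministic.

We record two Gaussian estimates. Let $U,V,P,Q$ be centered and jointly Gaussian, with $L^2$ norms denoted by $\|\cdot\|$. Let $A^2>0$ and $\ell^2$ be the determinant and least eigenvalue of the covariance of $(U,V)$. Let $P^\perp,Q^\perp$ be the residuals after regression on $U,V$. Then
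$$\mathbb E[f'(U)f'(V)PQ]=\frac{\mathbb EP^\perp Q^\perp+O\big(\|P\|\|Q\|\min(1,\ell^{-2})\big)}{2\pi A}, \tag{13}$$
$$\mathbb E[f'(U)|P|^k]\le C\|P\|^k/\|U\|\qquad(k=0,1,2). \tag{14}$$
Indeed, $(U,V)$ has density $e^{-\chi/2}/(2\pi A)$, where $\chi\le(u^2+v^2)/\ell^2$. The conditional mean of $PQ$ differs from $\mathbb EP^\perp Q^\perp$ by at most $\|P\|\|Q\|\chi$. Integration against the probability density $f'(u)f'(v)$ gives (13). Conditioning on $U$ alone gives (14).

Write $a=\|y\|$, $n=y/a$ and $R(t,s)=\langle n(t),n(s)\rangle=\cos\theta(t,s)$. Let $F(r)=F_{ts}(r)$ be the mean of $f(a(t)U)f(a(s)V)$ for standard Gaussians of correlation $r$. Its Hermite expansion has the form $\sum_kf_k(t)f_k(s)r^k$, and $F(0)=1/4$. If $\varphi_r$ is the density of $(U,V)$, then
$$0\le F'(r)=\iint f'(u)f'(v)\,\varphi_r\Big(\frac u{a(t)},\frac v{a(s)}\Big)\,du\,dv\le\frac1{2\pi\sqrt{1-r^2}}. \tag{15}$$
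The upper bound is approached as $a(t),a(s)\to\infty$, uniformly on compact subsets of $(-1,1)$.

By (11), the kernel $\Delta(t,s)=\langle y(t),y(s)\rangle$ satisfies
$$\Delta(t,s)=1+\int_0^t\!\!\int_0^sF(R)+O\big(\eta(1+t)(1+s)\big). \tag{16}$$
As long as $R\ge0$ we have $1/4\le F(R)\le1/2$. Since $\eta T^2\to0$, continuity shows that $R$ stays positive. Hence $a(t)\asymp1+t$, and $R\ge1/2-o(1)$ as $s,t\to\infty$. Since $\|\lambda\|\le1$, we also have $\theta(t,s)\le C(t-s)/t$ for $s\le t$. Replacing $f(aU)$ by a step function costs $O(1/a)$ in $L^1$. The Gaussian orthant formula therefore gives
$$\langle\lambda(t),\lambda(s)\rangle=\frac12-\frac{\theta(t,s)}{2\pi}+O\Big(\frac1{1+s}\Big)\qquad(s\le t), \tag{17}$$
and the same holds for $x$.

&nbsp;

We now show that the orbit keeps moving. Precisely, for all large $t\le N^\alpha$,
$$\theta(t,s)\ge c\,(t-s)/t\qquad(0\le s\le t-1). \tag{18}$$

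The following observation will be used twice. Suppose that a positive semidefinite kernel $\Phi$ solves
$$\Phi(t,s)=p+\int_0^t\!\!\int_0^sH\Phi \tag{19}$$
with $p>0$ and a continuous symmetric $H\ge0$. If $H(s,s)\le C/l^2$ on $[t-l,t]$, then
$$\frac d{dt}\log\Phi(t,t)\ge c\int_{t-l}^tH(t,s)\,ds. \tag{20}$$
To see this, note that $\Phi$ is positive and nondecreasing in each argument. It is also the Gram kernel of a curve in Hilbert space with squared speed $H(s,s)\Phi(s,s)$. Hence $\Phi(t,s)\ge\Phi(s,s)\ge c\,\Phi(t,t)$ on $[t-l,t]$, and differentiating (19) on the diagonal gives (20).

To prove (18), we split off from $\Delta$ a positive semidefinite part that grows rapidly just before a prescribed time $t_*$. The construction is a regularized form of the two-replica equation used for neural networks [7,8,13]. Let $\sigma=1-\kappa^2$, where $\kappa$ is a small constant to be fixed. For $p\in[0,1]$, consider on $[0,t_*]^2$ the equation
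$$\Gamma_p(t,s)=1-p+\int_0^t\!\!\int_0^s\Big[F(R)-F(\sigma R)+F\Big(\frac{\sigma\,\Gamma_p(t',s')}{a(t')a(s')}\Big)\Big]ds'\,dt'. \tag{21}$$

While the last argument lies in $[0,(1+\sigma)/2]$, the integrand is increasing in $\Gamma_p$. By (15), its Lipschitz constant is at most $L/[(1+t')(1+s')]$, with $L=C/\kappa$. By (16), $\Delta$ solves the equation for $p=0$ up to $O(\eta t_*^2)$. Adding
$$C\eta t_*^2\,[(1+t)(1+s)]^{\sqrt{2L}}$$
to $\Delta$ therefore gives a supersolution. We choose $\alpha<1/100$, depending only on $\kappa$, so that this term is at most $t_*^{-3}$ whenever $t_*\le N^\alpha$.

Iteration from zero now increases to a solution $\Gamma_p$. By Gronwall's inequality, it is continuous in $p$ and $|\Gamma_0-\Delta|\le t_*^{-3}$. Apply the Hermite expansion and the Schur product theorem to each iterate. This shows that both $\Gamma_p$ and $\Phi=\Gamma_0-\Gamma_p$ are positive semidefinite. The kernel $\Phi$ solves (19), where $H$ is $\sigma/[a(t)a(s)]$ times the mean of $F'$ between the arguments belonging to $\Gamma_p$ and $\Gamma_0$. In particular, (20) applies with $l=\sqrt\kappa\,t$.

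Put $\rho(t)=\sqrt{\Phi(t,t)}/a(t)$. Suppose that $p>0$, that $\rho(t)\le\kappa$, and that $t$ exceeds a large constant $t_1(\kappa)$. For $t-l\le s\le t$, every argument $r$ occurring in that mean satisfies $1-r\le C[\kappa+(t-s)/t]^2$. By (15) and the sentence after it,
$$H(t,s)\ge\frac c{t(\kappa t+t-s)}.$$
Then (20) gives $t\dot\rho/\rho\ge c\log(1/\kappa)-C$, with $c,C$ independent of $\kappa$. We fix $\kappa$ so that the right side is at least 1.

The maximum of $\rho$ on $[t_1,t_*]$ is zero for $p=0$. For $p=1$ and large $t_*$ it exceeds $\kappa$, since otherwise $\rho(t_*)\ge t_*/[t_1a(t_1)]$. Choose $p$ so that the maximum equals $\kappa$. Then $\rho(t_*)=\kappa$, and $\rho(s)\le\kappa s/t_*$ on $[t_1,t_*]$. For $s<t_1$ and large $t_*$, monotonicity of $\Phi$ gives $\rho(s)\le\kappa/2$. Since $\Gamma_0-\Phi$ and $\Phi$ are positive semidefinite,
$$\|n(t_*)-n(s)\|^2+Ct_*^{-3}\ge[\rho(t_*)-\rho(s)]^2\ge\frac{\kappa^2(t_*-s)^2}{4t_*^2}.$$
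This proves (18), and (6) follows from (17).

Equation (17) also gives, in norm,
$$\frac{y(t)-y(t-r)}r=\lambda(t)+O\big(\sqrt{r/t}\big)\qquad(1\le r\le t/2). \tag{22}$$
Let $\omega$ be the norm of the component of $\lambda$ orthogonal to $y$. Taking $r=1$ and using (18), we find $\omega\ge c$. Since $S=\|h\|\omega$, part (i) is proved.

&nbsp;

Next we compute the growth rate. We must keep $z$ nearly orthogonal to $y$ and $\lambda$, and these overlaps will be controlled by
$$I(t)=1+\int_0^t\frac{D(s)}{1+s}\,ds.$$
Constants are chosen in the order $C_1,C_2,\Lambda_0,t_0,\epsilon_0$, and $N$ is then taken large.

Consider first the interval $[0,t_0]$, where error constants may depend on $t_0$. Gaussian integration by parts gives
$$\mathbb E\,\Xi_tX_s=\langle z(t),y(t)\rangle\,\mathbb Ef''(Y_t)f(Y_s)+\langle z(t),y(s)\rangle\,\mathbb Ef'(Y_t)f'(Y_s)+O(\epsilon).$$
By (11) and Gronwall's inequality, $\langle z(t),y(s)\rangle=O(\epsilon+\eta)$. The same two steps, applied to the last line of (11), then give
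$$\langle z(t),z(s)\rangle=\Phi(t,s)+O(\epsilon+\eta).$$
Here $\Phi$ solves (19) with $p=1$ and $H=\mathbb Ef'(Y_t)f'(Y_s)$. It is positive semidefinite by the Schur product theorem.

With absolute constants, (14) gives $H(s,s)\le C/(1+s)$. Also, (18) and (13), with $P=Q$ independent of $U,V$, give $H(t,s)\ge c/[t(t-s)]$ for $C\le t-s\le t/2$. Thus (20), with $l=\sqrt t$, yields $d\log\Phi(t,t)/d\tau\ge c\tau$ for large $t$. For large $t_0$ and small $\epsilon_0$ it follows that
$$I(t_0)\le C_1D(t_0)/\log t_0,$$
where $C_1$ does not depend on $t_0$. We also arrange that $t_0>2e^{\Lambda_0}$ and that $\epsilon D\le e^{-\Lambda_0}$ on $[0,t_0]$. Then $\epsilon D(s)\le e^{-\Lambda_0}(1+s)$ up to the final time in (ii).

For $C_2\ge2C_1$, the conditions
$$D(t)\ge\tfrac12,\qquad \max_{s\le t}D(s)\le2D(t),\qquad \Lambda(t)I(t)\le C_2D(t) \tag{23}$$
hold strictly at $t_0$. We assume them at a time $t$, derive (7), and then show that they persist. From now on $D,b,\Lambda,I,S$ without arguments are taken at $t$.

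By (11),
$$D\dot D=\int_0^t\mathbb E\,\Xi_t\Xi_s\,ds+O(D^2/t). \tag{24}$$
The quantity $\mathbb E\,\Xi_s\Xi_{s'}$ is the average over $p,p'\in[0,1]$ of (13), with
$$U=Y_s+p\epsilon Z_s,\qquad V=Y_{s'}+p'\epsilon Z_{s'},\qquad P=Z_s,\qquad Q=Z_{s'}.$$
We identify these variables with the corresponding vectors, so that $A$ is the area spanned by $U$ and $V$. Adding $p\epsilon z(s)$ turns $y(s)$ by an angle $O(\epsilon D(s)/(1+s))$. For large $\Lambda_0$, (18) and (13) therefore give
$$\begin{aligned}
|\mathbb E\,\Xi_t\Xi_s|&\le\frac{CD\,D(s)}{t(1+s)}&&(s\le t/2),\\
|\mathbb E\,\Xi_s\Xi_{s'}|&\le\frac{CD^2}{t(b+|s-s'|)}&&(t/2\le s,s'\le t),
\end{aligned} \tag{25}$$
where the second line is obtained at first for $|s-s'|\ge Cb$. For smaller lags, use $\Xi^2\le|\Xi|\min(|Z|,1/\epsilon)$. With (14) this gives $\mathbb E\,\Xi_s^2\le CD^2/(tb)$, and the Cauchy–Schwarz inequality completes (25).

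By (23) and (25), the lags $r=t-s$ outside the range
$$b\Lambda\le r\le t\Lambda^{-3} \tag{26}$$
contribute $O(D^2t^{-1}\log\Lambda)$ to (24). Inside this range, integrating (25) over $[s,t]^2$ and using (11) gives $\|z(t)-z(s)\|\le CD/\Lambda$. For the pair of times $(t,s)$, (22) gives
$$U/t=h+O(1/\Lambda),\qquad (U-V)/r=\lambda+O(1/\Lambda).$$
Since $S\ge c$, these two vectors form a uniformly well conditioned basis of their plane. Moreover,
$$A=trS\,[1+O(1/\Lambda)],\qquad \ell\ge cA/t\ge c\Lambda.$$

It remains to estimate the projection of $z(t)$ on that plane. By (14), $\mathbb E|\Xi_s|\le CD(s)/(1+s)$, and $0\le X\le1$. Integrating the second line of (11) gives $|\langle z(t),\lambda(s')\rangle|\le CI$ for every $s'\le t$. A second integration gives $|\langle z(t),h(t)\rangle|\le CI$. The projection thus has norm at most $C(1+C_2)D/\Lambda$.

This norm enters $\mathbb EP^\perp Q^\perp$ quadratically. If $\Lambda_0\ge(1+C_2)^2$, then (13) gives
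$$\mathbb E\,\Xi_t\Xi_{t-r}=\frac{D^2}{2\pi S\,t\,r}\,[1+O(1/\Lambda)], \tag{27}$$
and all the error constants are independent of $C_2$. The integral of $dr/r$ over (26) is $\Lambda-4\log\Lambda$. This proves (7) under (23).

In particular, $d\log D/d\tau\ge c_1\Lambda$ for large $\Lambda_0$, with $c_1$ absolute. So $D$ increases, which preserves the first two conditions in (23) and gives $d\Lambda/d\tau\le1$. For the third condition,
$$\frac d{d\tau}\frac{\Lambda I}D\le\Lambda+\Big(\frac1\Lambda-c_1\Lambda\Big)\frac{\Lambda I}D.$$
The right side is negative at $\Lambda I/D=C_2$ if we take $C_2=\max(2C_1,2/c_1)$. Hence (23) persists, and (ii) is proved.

The estimate transfers to the populations. Taking $\Lambda_0\ge4/c_1$, and using $\dot z=g\xi$ and $f'\le1/4$, we have
$$D/(3t)\le\|\xi\|\le D/4. \tag{28}$$
For $\epsilon=0$ we have $\Lambda=\tau$, and so
$$\log\|\xi(t)\|=\int_{\log t_0}^\tau\frac{\tau'\,d\tau'}{2\pi S}+O(\tau\log\tau). \tag{29}$$
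With (i), this already shows that $\log\|\xi\|$ is of order $\tau^2$.

&nbsp;

We now determine the lower constant. Take any sequence of realizations satisfying the closure. In each, choose a window of $\tau$ below $\alpha\log N$, with left ends and lengths tending to infinity. A bar denotes the limit of the window averages along a fixed free ultrafilter. This average is invariant under fixed shifts of $\tau$, and it vanishes on derivatives of bounded functions. The correlation functions below are asymptotically equicontinuous in the lag by (17), so the bar commutes with integration over bounded lags.

Put $q=\|h\|^2$, $m=1/2-\bar q$ and $G(u)=\tfrac12\overline{\|h(\tau+u)-h(\tau)\|^2}$. Averaging (17) and using $dh/d\tau+h=\lambda$ gives
$$G''=m+G-\frac{\bar\theta(u)}{2\pi},\qquad G(0)=G'(0)=0, \tag{30}$$
where $\bar\theta(u)$ is the mean angle at lag $u$. In particular,
$$m=\overline{\|dh/d\tau\|^2}\ge\overline{\omega^2}.$$
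Let $q_-=(\overline{q^{-2}})^{-1/2}$. By (16), $0\le G\le1/4\le q_-$.

The chord $k=\|n(\tau+u)-n(\tau)\|$ is at most $1+o(1)$. On $[0,1]$, the angle $\theta=2\arcsin(k/2)$ is an increasing concave function of $k^{4/3}$. Also, $\|h(\tau+u)-h(\tau)\|^2\ge k^2\sqrt{q(\tau+u)q(\tau)}$. Hölder's inequality gives $(\overline{k^{4/3}})^{3/2}\le2G/q_-$, and Jensen's inequality then gives
$$\bar\theta\le\arccos(1-G/q_-).$$

Insert this in (30), multiply by $G'$ and integrate. Initially $G'>0$, and as long as this lasts,
$$\tfrac12G'^2\ge[m-M(q_-)]\,G.$$
If $m>M(q_-)$, then $G'$ never vanishes again and $G$ is unbounded, which is impossible. Hence $m\le M(q_-)$.

Since $2\tan(\theta/2)/\theta\le4/\pi<4/3$ for $\theta\le\pi/2$, the function $s^{-2/3}\arccos(1-s)$ decreases on $(0,1]$. Thus $J(j^3v)\le j^2J(v)$ for $j\ge1$ and $j^3v\le1$, and so $M(q/j)\le j^2M(q)$. Write $\omega_*^2=1/2-q_*=M(q_*)$. As $M$ is decreasing, we obtain
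$$\overline{\omega^2}\le\omega_*^2\max\big(1,\ q_*^2\,\overline{q^{-2}}\big). \tag{31}$$

We need one numerical bound. From $\arccos(1-s)\le\pi\sqrt s/2$ we get $J(v)\le\sqrt v/6$ and $M(q)\le1/(72q)$. In particular $M(15/32)<1/32$. Therefore $15/32<q_*<1/2$, and
$$\beta:=\omega_*^2/q_*\le1/15.$$

Let $\nu=\dot a=\langle n,\lambda\rangle$ and $\psi=1-\nu^2/q_*$. Since $\nu^2+\omega^2=1/2+o(1)$,
$$\omega^2/\omega_*^2=1+\psi/\beta+o(1).$$
The bound $R\ge1/2-o(1)$ and (17) give $a\nu\ge t/3-o(t)$, while $a\le t/\sqrt2+o(t)$. Hence $\nu\ge\sqrt2/3-o(1)$, and $\psi\le5/9$ at large times. Further, $\sqrt q+d\sqrt q/d\tau=\nu$, so $\sqrt q$ is an exponentially weighted average of past values of $\nu$, up to $o(1)$. By Jensen's inequality, $\bar q\le\overline{\nu^2}$ and $\overline{q^{-2}}\le\overline{\nu^{-4}}$.

For $\psi\le5/9$ we have $(1-\psi)^{-2}\le1+2\psi+10\psi^2$. Thus (31) implies $\bar\psi/\beta\le\max(0,\,2\bar\psi+10\overline{\psi^2})$, and so
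$$\bar\psi/\beta\le\tfrac{150}{13}\,\overline{\psi^2}.$$
We also use $\log(1+u)\le u-u^2/[2(1+u_0)]$, valid for $-1<u\le u_0$, with $u_0=5/(9\beta)$. Since $S^2=q\omega^2$,
$$\overline{\log(S^2/S_*^2)}\le-\bar\psi+\frac{\bar\psi}\beta-\frac{\overline{\psi^2}}{2\beta(\beta+5/9)}\le\Big(\frac{150}{13}-\frac{675}{56}\Big)\overline{\psi^2}\le-\frac12\overline{\psi^2}.$$
One more use of Jensen's inequality gives
$$\overline{1/S}\ge\big(1+\tfrac14\overline{\psi^2}\big)/S_*. \tag{32}$$

The sequence was arbitrary. Therefore (32) holds, with any prescribed error, on every sufficiently long and late window. Dividing the integral (29) into such windows of fixed length gives
$$\log\|\xi(t)\|\ge(\gamma_*-o(1))\tau^2+c\int_{\log t_0}^\tau\tau'\psi^2\,d\tau'. \tag{33}$$
This proves (8).

If $\log\|\xi\|/\tau^2\to\gamma_*$, then (33) and the boundedness of $\psi$ force $\nu\to\sqrt{q_*}$ in time average. The same then holds for $\sqrt q$, which is (9). Conversely, assume (9). The derivative $d\sqrt q/d\tau=\nu-\sqrt q$ is asymptotically equicontinuous by (17), so it tends to zero in time average. Then $S\to S_*$ in time average, and (29) gives the limit $\gamma_*$. Part (iii) is proved.

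For (iv), note that $\Lambda=\tau+O(1)$ while $\epsilon D\le1$. By (7) and (32), $\epsilon D$ reaches 1 at a log-time
$$\tau_1\le(1+o(1))\sqrt{\log(1/\epsilon)/\gamma_*}.$$
After this, $d\Lambda/d\tau\le1-c_1\Lambda/2\le-c_1\Lambda/4$, so $\Lambda$ falls to $\Lambda_0$ within a further log-time $O(\log\tau_1)$. The restriction on $\epsilon$ keeps these times below $N^\alpha$. At that moment (28) gives $\|\delta x\|\ge e^{-\Lambda_0}/6$, which we take as $\delta_0$. Until then, (7) and (28) give $\|\delta x\|\le\epsilon\,e^{C\tau^2}$ for $t\ge t_0$, while $\|\delta x\|=O(\epsilon)$ for $t\le t_0$. Both bounds in (10) follow, and the proof is complete.

&nbsp;

Two limits of the result should be noted. First, we have not proved (9), which is the prediction of [4]. The order $(\log t)^2$, the rate formula (7) and the lower constant $\gamma_*$ do not depend on it. Only the equality of the constant with $\gamma_*$ does, and (iii) shows that the two questions are equivalent.

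Second, the exponent $\mu$ of [3] concerns $t\to\infty$ at fixed $N$, and we say nothing beyond $t=N^\alpha$. What we have shown is that the local exponent increases in proportion to $\log t$ and is already of order $\log N$ at that time. No power law with constants independent of $N$ can therefore bound the disturbances of large networks. Our $\alpha$ is small and has not been optimized, so no quantitative comparison with the simulations of [3] is intended.

We close with the meaning of the result for prediction. By (6), the fraction of species that change state in a unit of time falls off with the age of the community. Yet (27) shows that each decade of lags, from the duration of one burst up to that age, contributes equally to the instability. The number of such decades increases with age, so an older community is less predictable per unit of log-scaled time. A disturbance of Euclidean length of order one, $\epsilon=N^{-1/2}$, alters a finite fraction of the populations when $\log t$ is of order $\sqrt{\log N}$. This is later than any power of $\log N$ and earlier than any power of $N$.

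&nbsp;

[1] R. M. May, Nature **238**, 413 (1972).

[2] L. Van Valen, Evol. Theory **1**, 1 (1973).

[3] S. Sasa and T. Chawanya, *Weakly chaotic population dynamics in random ecological networks*, arXiv:chao-dyn/9408002.

[4] T. Arnoulx de Pirey and G. Bunin, *Aging by near-extinctions in many-variable interacting populations*, Phys. Rev. Lett. **130**, 098401 (2023); arXiv:2206.15229.

[5] F. Roy, G. Biroli, G. Bunin and C. Cammarota, J. Phys. A **52**, 484001 (2019).

[6] T. Arnoulx de Pirey and G. Bunin, *Many-species ecological fluctuations as a jump process from the brink of extinction*, arXiv:2306.13634.

[7] H. Sompolinsky, A. Crisanti and H. J. Sommers, Phys. Rev. Lett. **61**, 259 (1988).

[8] A. Crisanti and H. Sompolinsky, Phys. Rev. E **98**, 062120 (2018).

[9] E. Bolthausen, Commun. Math. Phys. **325**, 333 (2014).

[10] M. Bayati and A. Montanari, IEEE Trans. Inf. Theory **57**, 764 (2011).

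[11] G. Li and Y. Wei, *A non-asymptotic framework for approximate message passing in spiked models*, arXiv:2208.03313.

[12] G. Reeves, *Dimension-free bounds for generalized first-order methods via Gaussian coupling*, arXiv:2508.10782.

[13] J. Schuecker, S. Goedeke and M. Helias, *Optimal sequence memory in driven random networks*, arXiv:1603.01880.
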